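\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\numberwithin{equation}{section}

\title{An exchange proof of the Helly theorem\\ for flats of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jafari and Kaveh showed that, in a matroid of finite rank $r$, the
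existence of a basis adapted to a family of flats can be tested on
subfamilies of at most $r+1$ members. We give a short proof of this
theorem by exchanging one basis element at a time. The proof uses only
elementary properties of bases and fundamental circuits. It needs no
induction on rank, no intersections of members of the family and no
inclusion--exclusion, and it treats finite and infinite families
together. Klyachko's Helly theorem for subspaces is a special case.
\end{abstract}

\section{Introduction}

By a theorem of Helly \cite{Helly1923}, if finitely many convex sets in
$\mathbb R^n$ have no common point, then at most $n+1$ of them already
have none. Jafari and Kaveh \cite{JafariKaveh2026} recently found a
counterpart of this statement for the flats of a matroid. The purpose of
this note is to give a simpler proof of their theorem.

Call a basis $B$ of a matroid \emph{adapted} to a flat $F$ when $B\cap F$
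spans $F$. A \emph{common adapted basis} for a family of flats is one
basis adapted to all of them.

\begin{theorem}[Jafari--Kaveh {\cite[Theorem~1.1]{JafariKaveh2026}}]
\label{th-intro}
In a matroid of finite rank $r$, a family of flats has a common adapted
basis provided that each of its subfamilies of size at most $r+1$ has
one. For $r\ge2$, no smaller number works for all matroids of rank $r$.
\end{theorem}

Both the ground set and the family can be infinite. For the matroid of
all vectors in an $r$-dimensional vector space, this is a theorem of
Klyachko \cite[Theorem~6.1.2]{Klyachko1990}. In \cite{JafariKaveh2026},
Theorem~\ref{th-intro} is applied to the splitting of tropical toric
vector bundles and to the Helly number for distributivity. Those
applications use only its statement, and we do not revisit them.

The proof in \cite[\S3]{JafariKaveh2026} has four stages. An induction on
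rank solves the problem inside each member of the family. A second
induction, over the poset of all intersections of members, uses
inclusion--exclusion to show that a certain set $Q$ meets every
intersection in a basis. Another inclusion--exclusion argument shows that
$Q$ contains no circuit. Finally, infinite families are reduced to finite
ones.

We replace these stages by one exchange lemma (Lemma~\ref{exchange}).
Suppose that a basis $B$ is adapted to some members of the family, but
not to the member $F$. We show that an element $b\in B\setminus F$ can be
traded for an element $e\in F$ without disturbing the members to which
$B$ is already adapted. The lemma calls on the hypothesis once, for a
subfamily consisting of $F$ and, for each of the $r$ elements of $B$, at
most one flat that separates that element from $e$. This accounts for
the number $r+1$.

\medskip
\noindent\textit{Related work.}
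To our knowledge, the proof in \cite{JafariKaveh2026} is the only earlier
one for matroids. As explained there, Klyachko's argument for vector
spaces passes through distributive lattices and depends on the modularity
of dimension. Tsvelikhovskiy \cite[\S2]{Tsvelikhovskiy2026} gives a
geometric proof for vector spaces over an algebraically closed field,
based on toric vector bundles and Horrocks' splitting criterion, and
extends it to complex reductive groups. Kashyap, Kaveh, Manon and
Tsvelikhovskiy \cite{KKMT2026} obtain a version for lattices over a
discrete valuation ring, with Klyachko's theorem as an input.

We use no result of these papers, but three ingredients are borrowed from
\cite{JafariKaveh2026}: the sharpness example, the use of the bound $2^r$
to control infinite families, and the idea of selecting one flat for each
element of a small set. In \cite[Lemma~3.3]{JafariKaveh2026} the selected
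flats cover a circuit; here they separate the elements of a basis from a
new element. Improving a configuration by exchanges along fundamental
circuits is a classical method of matroid theory; see, for instance,
Edmonds \cite{Edmonds1965}.

\medskip
\noindent\textit{Organization.}
Section~\ref{sec:basics} collects the standard facts that we need.
Section~\ref{sec:proof} proves the exchange lemma and the theorem, and
then reads the proof as an algorithm.

\section*{AI disclosure}
The proof and the text of this note were produced by an AI system. They
have not been refereed or formally verified.

\section{Background on bases and fundamental circuits}\label{sec:basics}

Let $M$ be a matroid of finite rank $r$ on a possibly infinite set $E$,
with rank function $\rk$ and closure operator $\cl$. Loops and parallel
elements are allowed, and our terminology follows \cite{Oxley2011}. We
abbreviate $S\cup\{x\}$ to $S+x$ and $S\setminus\{x\}$ to $S-x$. Families
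of flats are regarded as sets.

A basis $B$ is adapted to a flat $G$ if and only if $|B\cap G|=\rk(G)$.
Such a flat is the closure of a subset of $B$, so a basis is adapted to
at most $2^r$ flats.

For $x\notin B$, the set $B+x$ contains a unique circuit $C$, the
\emph{fundamental circuit} of $x$, and we put $\supp_B(x)=C-x$. For
$x\in B$ we put $\supp_B(x)=\{x\}$. In a vector space, this
\emph{support} consists of the basis vectors that have a nonzero
coefficient in the expansion of $x$. The following facts hold for every
basis $B$ and every $x\in E$.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=*,itemsep=1pt]
\item\label{miss} A flat that misses $x$ misses some element of
 $\supp_B(x)$.
\item\label{keep} If $B$ is adapted to a flat $G$ and $x\in G$, then
 $\supp_B(x)\subseteq G$.
\item\label{swap} If $b\in\supp_B(x)$, then $B-b+x$ is a basis.
\item\label{glue} If $B$ is adapted to a flat $G$ and $I\subseteq G$ is
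 independent, then $I\cup(B\setminus G)$ is independent.
\end{enumerate}
The first three are trivial for $x\in B$. For $x\notin B$, they hold
because $C-x$ spans $x$, because the dependent set $(B\cap G)+x$ must
contain $C$, and because the $r$-element set $B-b+x$ does not contain
$C$, respectively. For \ref{glue}, extend $I$ to a basis $J$ of $G$. Then
$J\cup(B\setminus G)$ has $r$ elements and spans $B$, so it is a basis.

\section{The Helly theorem by basis exchange}\label{sec:proof}

We prove Theorem~\ref{th-intro} in the full form given in
\cite[Theorem~3.1]{JafariKaveh2026}.

\begin{theorem}\label{helly}
Let $\cF$ be a family of flats in a matroid $M$ of finite rank $r$, and
suppose that any $r+1$ or fewer members of $\cF$ have a common adapted
basis. Then some basis of $M$ is adapted to all of $\cF$. For each
$r\ge2$, the statement with $r$ in place of $r+1$ fails for a graphic
matroid. For $r\le1$, the conclusion needs no hypothesis on $\cF$.
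\end{theorem}

All the work is in the following lemma. We say that a flat
\emph{separates} two elements if it contains exactly one of them.

\begin{lemma}[Exchange lemma]\label{exchange}
Let $B$ be a basis adapted to a family $\cG$ of flats, but not to the
flat $F$. Suppose that $F$ together with any $r$ or fewer members of
$\cG$ has a common adapted basis. Then there is a basis $B'$ adapted to
$\cG$ with $|B'\cap F|=|B\cap F|+1$.
\end{lemma}

\begin{proof}
The family $\cG$ has at most $2^r$ members, and the set
$F\setminus\cl(B\cap F)$ is nonempty. Choose an element $e$ of this set
that lies in as many members of $\cG$ as possible; note that $e\notin B$.
It is enough to find $b\in\supp_B(e)\setminus F$ such that no member of
$\cG$ separates $b$ and $e$. For then $B'=B-b+e$ is a basis by
\ref{swap}, it has as many elements as $B$ in each member of $\cG$, and
it has one more in $F$.

For each $c\in B$ that is separated from $e$ by some member of $\cG$,
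select one such member $G_c$, taking one that contains $e$ whenever
possible. At most $r$ flats are selected, so there is a basis $A$ adapted
to all of them and to $F$. Put
\[
 H=\cl\bigl((B\cap F)\cup(A\setminus F)\bigr).
\]
Applying \ref{glue} to the basis $A$ and the independent subset
$(B\cap F)+e$ of $F$, we see that $e\notin H$. Using \ref{miss} twice, we
can therefore pick
\[
 b\in\supp_B(e)\setminus H,\qquad a\in\supp_A(b)\setminus H.
\]
By the definition of $H$, we have $b\notin F$ and
$a\in F\setminus\cl(B\cap F)$. Both $A$ and $B$ are adapted to every
selected flat $G_c$, so \ref{keep} gives
\begin{equation}\label{chain}
 e\in G_c\ \Longrightarrow\ b\in G_c\ \Longrightarrow\ a\in G_c
 \ \Longrightarrow\ \supp_B(a)\subseteq G_c.
\end{equation}

Suppose that a member of $\cG$ contains $e$ and misses $a$. By
\ref{miss}, it misses some $c\in\supp_B(a)$. By the selection rule, $G_c$
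is then defined, contains $e$ and misses $c$, contrary to \eqref{chain}.
Thus $a$ lies in every member of $\cG$ that contains $e$. Since $a$ was a
candidate in the choice of $e$, it lies in no others. Hence no member of
$\cG$ separates $a$ and $e$.

Finally, if a member of $\cG$ separated $b$ and $e$, then so would $G_b$.
By \eqref{chain}, the flat $G_b$ would contain $b$ and $a$ but not $e$,
which we have just excluded. So $b$ is the required element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{helly}]
Since a basis is adapted to at most $2^r$ flats, there is a basis $B$
adapted to the largest possible number of members of $\cF$. Let $\cG$ be
the set of these members, and suppose that $F\in\cF\setminus\cG$.
Starting from $B$, apply Lemma~\ref{exchange} for as long as the current
basis is not adapted to $F$. Each step increases the number of basis
elements in $F$. After at most $r$ steps we therefore reach a basis
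adapted to both $\cG$ and $F$, contrary to the choice of $B$. Hence
$\cG=\cF$.

For $r\ge2$, consider the graphic matroid of a cycle with $r+1$ edges.
Each single edge is a flat, and a basis is adapted to this flat exactly
when it contains the edge. Any $r$ edges form a basis, and no basis
contains all $r+1$. For $r\le1$, the only flats are $\cl(\varnothing)$
and $E$, and every basis is adapted to both.
\end{proof}

The next example shows why $e$ is chosen to lie in as many members of
$\cG$ as possible.

\begin{example}
Let $B=\{v_1,v_2,v_3\}$ be a basis of a vector space, let $\cG$ consist
of the plane $G=\langle v_1,v_2\rangle$, and let
$F=\langle v_1+v_2,v_3\rangle$. Then $B\cap F=\{v_3\}$. The vector
$v_1+v_2+v_3$ lies in $F\setminus\cl(B\cap F)$, but exchanging it for
$v_1$ or $v_2$ gives a basis that is no longer adapted to $G$. The rule
in the proof chooses a nonzero multiple of $v_1+v_2$ instead, and then
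either exchange gives a basis adapted to both planes.
\end{example}

\begin{remark}
The basis $A$ serves only to prove that $b$ exists, so the proof gives an
algorithm for an arbitrary family $\cF$ of flats in a finite matroid.
Start from any basis and treat the flats one at a time, with $F$ the
current flat and $\cG$ the family of earlier ones. While the basis $B$ is
not adapted to $F$, choose $e$ as above and look for an element
$b\in\supp_B(e)\setminus F$ that no member of $\cG$ separates from $e$.
If there is one, replace $B$ by $B-b+e$. If there is none, the proof
shows that $F$ and the selected flats $G_c$ have no common adapted basis.
After at most $\sum_{F\in\cF}\rk(F)$ exchanges, we obtain either a common
adapted basis for $\cF$ or a subfamily of at most $r+1$ flats that has
none.
\end{remark}

\end{document}
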